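\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bin}{Bin}

\title{Sharp asymptotics for the robustness of random $k$-cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge3$. Take a uniformly random graph with $n$ vertices, $m=cn/2$ edges and minimum degree at least $k$, delete a random edge, and let $W$ count the vertices outside the $k$-core of what remains. Sato showed that the behaviour of $W$ changes at a constant $c=c_k'$. We find the probability of total collapse, $W=n$, up to a factor $1+o(1)$ for every $m$. The critical window has width $n^{-1/3}$, and inside it the probability is $n^{-1/3}$ times an Airy integral. Above the window it is exponentially small in $n(c-c_k')^3$, with a stretched exponential correction. We also prove a local limit theorem for $W$ that extends to values of order $n$, and we show that $W$ is bounded in probability if and only if $c\ge c_k'-o(1)$.
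\end{abstract}

\section{Introduction}

Repeatedly removing vertices of degree less than $k$ from a graph leaves its \emph{$k$-core}. A graph from which nothing can be removed is itself called a $k$-core. Cores entered random graph theory with Bollob\'as~\cite{Bol}. Pittel, Spencer and Wormald~\cite{PSW} located the threshold at which the $k$-core of $G(n,m)$ appears, and Janson and Luczak~\cite{JL08} described the core near that threshold. For $k\ge3$ the newborn core has linear order, and its average degree tends to a constant $c_k'>k$.

Sato~\cite{Sato} asked how many vertices $W$ are lost when a random edge is deleted from a uniformly random $k$-core with $n$ vertices and average degree $c$. Her main theorem has three parts.
\begin{itemize}
\item[(S1)] If $c\to k$, then $\PP(W=n)\to1$.
\item[(S2)] If $k+\eps\le c\le c_k'-\eps$, then $\PP(h<W<n)\to0$ for every $h\to\infty$, and $\PP(W=n)=\Omega(1)$.
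\item[(S3)] If $c$ is bounded and $c\ge c_k'+\psi$, where $\psi n^{1/4}\to\infty$, then $\PP(W\ge h)\to0$ whenever $h\psi\to\infty$.
\end{itemize}
We know of no later sharpening of this theorem. It does not cover the critical point, and away from $c\to k$ it gives no asymptotic formula for $\PP(W=n)$.

We determine $\PP(W=n)$ asymptotically over the whole range, however small it is. The formula is explicit, except for a constant factor when $m=(k-1)n-O(1)$. Together with a local limit theorem, it gives $\PP(W\ge w)$ up to a factor $1+o(1)$ for \emph{every} $w$, whenever $(k-1)n-m\to\infty$.

Near $c_k'$ we compare the deletion procedure with Brownian motion with parabolic drift. The survival probability of this process is due to Groeneboom~\cite{Gro}. It appears in the work of Martin-L\"of on epidemics~\cite{ML} and of Dembo and Montanari on cores of hypergraphs~\cite{DM}. Above the window, we write the probability as a sum over walks that stay near zero until the remaining graph is critical. These walks are penalised by their area, as in~\cite{ISV,OV}. To evaluate the sum we use an Airy function with a polynomial correction. This ansatz comes from Elvey Price, Fang and Wallner~\cite{EFW} and Ghosh Dastidar and Wallner~\cite{GW}, who used it to count relaxed trees up to constant factors; see~\cite{TC} for a recent computation of the constant in another recurrence of that kind. We obtain relative error $o(1)$ from a Lyapunov function, and we find the constant by matching with the critical window.

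\section{Main results}

Fix $k\ge3$. Let $G(k,n,m)$ be a uniformly random simple $k$-core on $[n]$ with $m$ edges, and let $W$ be as above. Put
\[
r=k-1,\qquad c=2m/n,\qquad s=rn-m,\qquad f_j(z)=\sum_{i\ge j}z^i/i!,\qquad f=f_k .
\]
For $c>k$, let $\lambda=\lambda_c$ be the positive root of $\lambda f_r(\lambda)/f(\lambda)=c$, and define
\[
q_c=\frac{\lambda^r}{r!f_r(\lambda)},\qquad V_c=c\bigl(1-q_c(c-r)\bigr),\qquad
p_c=\exp\Bigl(-\frac{\lambda+rq_c}2-\frac{(\lambda+rq_c)^2}4\Bigr).
\]
We also set $q_k=1$. A Poisson variable with parameter $\lambda_c$, conditioned to be at least $k$, has mean $c$ and variance $V_c\in(0,c)$. Direct computation gives
\begin{equation}\label{eq:id}
\lambda_c=c(1-q_c),\qquad \frac{dc}{d\lambda}=\frac{V_c}{\lambda},\qquad
\frac{dq_c}{dc}=-\frac{q_c(1-q_c)(c-r)}{V_c}.
\end{equation}
Sato's constant $c'=c_k'$ is the unique solution of $rq_c=1$. Write $\rho=r/c'$ and $\mu=\lambda_{c'}$. Then
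\begin{equation}\label{eq:crit}
\mu=\frac{r-1}{\rho},\qquad f(\mu)=\frac{(r-1)\mu^r}{r!},\qquad
V_{c'}=\frac{r(2\rho-1)}{\rho^2},\qquad \frac12<\rho<1 .
\end{equation}

Let $W_c^*$ be the total size of a Galton--Watson process with $\Bin(2,q_c)$ ancestors and offspring law $\Bin(r,q_c)$. Thus $\PP(W_c^*=\infty)=1-\xi_c^2$, where $\xi_c$ is the least nonnegative root of $\xi=1-q_c+q_c\xi^r$. Our first and simplest result removes from (S3) the restrictions on $\psi$ and $h$ and the upper bound on $c$.

\begin{thm}\label{thm:law}
For every $m=m(n)$ with $kn/2\le m\le\binom n2$, the total variation distance between $W$ and $\min(W_c^*,n)$ tends to $0$. In particular, $W$ is bounded in probability if and only if $c\ge c'-o(1)$.
\end{thm}

\begin{cor}\label{cor:gnm}
For every $m=m(n)$, the number of vertices that the $k$-core of $G(n,m)$ loses when a random one of its edges is deleted is bounded in probability. (The number is $0$ if the core is empty.)
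\end{cor}

The sharp results need more notation. Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function $\Ai$, and put
\[
b_v=\Bigl(\frac{2(1-\rho)}{r(r-1)v}\Bigr)^{1/3},\qquad
\cG(t)=\frac{e^{t^3/3}}{2\pi}\int_{-\infty}^{\infty}\frac{e^{-itz}}{\Ai(iz)}\,dz .
\]
If $(1-x)n$ vertices are removed, each with $r$ edges, the average degree becomes
\[
c_x=2r-\frac{2r-c}{x}.\qquad\text{It equals $c'$ when $x$ is}\quad \alpha=\frac{2r-c}{2r-c'}.
\]
Define
\begin{align*}
\cL(c)&=\log\frac{r!(r-1)^{r-1}f(\lambda_c)}{r^r}+\frac c2\log\frac c{\lambda_c^2},
\qquad I_x=\cL(c)-x\cL(c_x)+\Bigl(r-\frac c2\Bigr)\log x,\\
\rho_x&=\frac{(r-1)^2c_x}{r\lambda_{c_x}^2},\qquad
\tau_x=\Bigl(\frac{r(r-1)n}2\Bigr)^{1/3}\int_x^1\frac{(z-\rho_xx)^{2/3}}{z^{4/3}}\,dz,\\
F_x&=\frac{2r}{\rho_xc}\,\frac{p_{c_x}}{p_c}\sqrt{\frac{V_c(1-\rho_xx)}{V_{c_x}(1-\rho_x)}}\;
x^{(3r^2-7r-4)/6}\exp\Bigl(-\frac{7r-8}6\rho_x(1-x)-nI_x\Bigr).
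\end{align*}
By~\eqref{eq:id}, $\rho_x$ is a decreasing function of $c_x$, and $\rho_\alpha=\rho$. Fix $\eta=\eta(k)\in(0,c'-k)$ such that $\rho_x\le(1+\rho)/2$ whenever $c_x\ge c'-\eta$.

\begin{thm}\label{thm:main}
Let $k\ge3$ be fixed, let $m=m(n)$ and let $n\to\infty$.
\begin{itemize}
\item[(i)] If $n^{1/3}(c'-c)\to\infty$, then $\PP(W=n)\sim1-\xi_c^2$.
\item[(ii)] If $c-c'=O(n^{-1/3})$, then
\[
\PP(W=n)\sim2b_n\,\cG\Bigl(\frac{\rho(r-1)}{4\rho-2}\,b_n^2(c'-c)n\Bigr).
\]
\item[(iii)] If $n^{1/3}(c-c')\to\infty$ and $s\to\infty$, then
\[
\PP(W=n)\sim\frac{b_{\alpha n}}{\Ai'(a_1)}\,F_\alpha\,e^{a_1\tau_\alpha}.
\]
\item[(iv)] If $s\ge\binom k2-1$ is fixed, the formula in (iii) holds after multiplication by a constant $\gamma_{k,s}>0$. If $s<\binom k2-1$, then $\PP(W=n)=0$.
\end{itemize}
\end{thm}

As a function of $c$, the rate $I_\alpha$ vanishes together with its derivative at $c'$, and its second derivative is $r/(c(2r-c))-1/V_c$. So in (iii) we have $I_\alpha\asymp(c-c')^3$ and $\tau_\alpha\asymp(c-c')n^{1/3}$.

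\begin{thm}\label{thm:local}
\begin{itemize}
\item[(i)] Let $w\to\infty$ and $n-w\to\infty$, and put $x=1-w/n$. If $c$ and $c_x$ are bounded and at least $c'-\eta$, then
\[
\PP(W=w)\sim\frac{1-\rho_x}{n-w}\,F_x\sum_{j\ge1}e^{a_j\tau_x}.
\]
\item[(ii)] If $c\ge c'-o(1)$ and $s\to\infty$, then the values $w<n$ with $c_{1-w/n}<c'-\eta$ have total probability $o(\PP(W=n))$.
\end{itemize}
\end{thm}

When $s\to\infty$, these theorems give $\PP(W\ge w)$ up to a factor $1+o(1)$ for all $w$. If $w$ is bounded or $c\le c'-\eps$, use Theorem~\ref{thm:law}. Otherwise add Theorem~\ref{thm:main} to the sum of the estimates in Theorem~\ref{thm:local}.

Throughout, $C$ and $\kappa$ are large and small positive constants that may change between occurrences. We pass to subsequences freely, and we use the fact that a limit valid for all sequences is uniform. We write $o_K(1)$ for a quantity whose $\limsup$ in absolute value tends to $0$ as $K\to\infty$.

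\subsection{Models of random multigraphs}

A \emph{state} $S$ consists of $v$ \emph{heavy} vertices, some \emph{light} vertices with prescribed degrees $d_u\in\{1,\dots,r\}$ of sum $Y$, and an integer $\bar m$. A light vertex whose degree falls to $0$ is discarded. A graph has \emph{type $S$} if it is simple, has $\bar m$ edges, respects the prescribed degrees, and gives every heavy vertex degree at least $k$. Put $H=2\bar m-Y$. Given a set $\cV$ of integers, let
\begin{align*}
A(S)&=\#\{\text{graphs of type $S$ whose $k$-core has order in }\cV\}\cdot\prod_ud_u!,\\
M(S)&=(2\bar m-1)!!\,[z^H]f(z)^v,\qquad u(S)=A(S)/M(S).
\end{align*}
We use the pairing--allocation model of Cain and Wormald~\cite{CW}. Put $d_u$ points in each light vertex. Allocate $H$ further points uniformly to the heavy vertices, subject to each receiving at least $k$, and match all the points uniformly. There are $H!M(S)$ outcomes, and each graph of type $S$ arises from $H!\prod d_u!$ of them. So $u(S)$ is the probability that the multigraph is simple and its core has order in $\cV$.

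Let $\Sigma_v(\lambda)$ be the sum of $v$ independent Poisson variables with parameter $\lambda$, each conditioned to be at least $k$. The heavy degrees are distributed as these variables given $\Sigma_v(\lambda)=H$, and
$[z^H]f(z)^v=f(\lambda)^v\lambda^{-H}\PP(\Sigma_v(\lambda)=H)$.
For $c$ in a compact subset of $(k,\infty)$, the local limit theorem states that
\begin{equation}\label{eq:llt}
\PP(\Sigma_v(\lambda_c)=H)=(2\pi vV_c)^{-1/2}\bigl(e^{-(H-cv)^2/(2vV_c)}+O(v^{-1/2})\bigr).
\end{equation}
By the Kolmogorov--Rogozin inequality, $\PP(\Sigma_v(\lambda)=H)=O(v^{-1/2})$ whenever $\lambda$ is bounded away from $0$. Both facts are in~\cite{Pet}.

Suppose that $v\to\infty$, $H/v\to c\in(k,\infty)$ and $Y=o(v)$. Then the multigraph is simple with probability $p_c+o(1)$. Indeed, by~\eqref{eq:llt} and Chebyshev's inequality, $\nu=\sum d(d-1)/(2\bar m)$ tends to $\lambda_c+rq_c$ in probability, and with high probability all degrees are $O(\log v)$. For such degrees the probability of being simple is $e^{-\nu/2-\nu^2/4}+o(1)$~\cite{McK}.

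Let $Z$ be the number of $k$-cores on $[n]$ with $m$ edges. Let $S_j$ be the state with $n-1-j$ heavy vertices, $j$ light vertices of degree $r$, and $m-k$ edges. If $W\ge1$, then the deleted edge has an end of degree $k$, and removing that end does not change the new core. We choose this end, with weight $1/2$ if there are two choices, and then its neighbours, $j$ of which have degree $k$. This gives
\begin{equation}\label{eq:start}
\PP(W\ge1,\ n-W\in\cV)=\frac n{mZ}\binom{n-1}k\sum_{j=0}^k\binom kj\Bigl(k-\frac j2\Bigr)\frac{A(S_j)}{r!^j}.
\end{equation}
For $c$ in a compact subset of $(k,\infty)$, \eqref{eq:llt} gives $p_cM(S_j)/Z\sim(2m)^{-k}f(\lambda_c)^{-1-j}\lambda_c^{2k+rj}$. So, with $J$ distributed as $\Bin(k,q_c)$,
\begin{equation}\label{eq:start2}
\PP(W\ge1,\ n-W\in\cV)=(1+o(1))\,\frac{q_c}{p_c}\,\EE\bigl[(2-J/k)\,u(S_J)\bigr].
\end{equation}

\section{A deletion procedure and its limits}

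\subsection{Deleting one edge at a time}

While $Y\ge1$, expose the partner of a light point and delete both points. A heavy vertex left with $r$ points becomes light. The core does not change, and what remains is the pairing--allocation model of the new state $S'$. A given heavy point lies in a vertex of degree $k$ with probability
\begin{equation}\label{eq:qhat}
\hat q=\frac{v\,[z^{H-k}]f^{v-1}}{r!\,H\,[z^H]f^v}=q_{H/v}+O(v^{-1/2}),
\end{equation}
where the estimate holds for $H/v$ in a compact subset of $(k,\infty)$. The increment of $(v,H,Y)$ is
\begin{equation}\label{eq:steps}
\begin{cases}
(-1,-k,r-1)&\text{with probability }\hat qH/(2\bar m-1),\\
(0,-1,-1)&\text{with probability }(1-\hat q)H/(2\bar m-1),\\
(0,0,-2)&\text{with probability }(Y-1)/(2\bar m-1).
\end{cases}
\end{equation}
By symmetry, an exposed partner lies in any specified vertex with probability $O(1/v)$. Hence a given light vertex meets a loop or a multiple edge with probability $O(1/v)$, and
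\begin{equation}\label{eq:harm}
u(S)=\EE u(S')+O(1/v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Assume that $c\to c_\infty\in[k,\infty]$. The law of $W_c^*$ on $\{0,1,\dots,\infty\}$ is continuous in $q_c$ in total variation. If $c_\infty=k$, use (S1). If $c_\infty=\infty$, then $q_c\to0$ and $\PP(W\ge1)\le kn/m\to0$.

Otherwise fix $w\ge1$ and take $\cV=\{n-w\}$. Apply~\eqref{eq:steps} and~\eqref{eq:harm} for a bounded number of steps. This shows that $u(S_j)/p_c$ tends to the probability that $j$ independent $\Bin(r,q)$ trees have total size $w-1$, where $q=q_{c_\infty}$. The measure $q(2-j/k)\PP(J=j)$ is $2q(1-q)$ times the law of $\Bin(r,q)$ plus $q^2$ times the law of $1+\Bin(r,q)$, up to $o(1)$. So~\eqref{eq:start2} gives $\PP(W=w)\to\PP(W^*_{c_\infty}=w)$. Taking $\cV=\mathbb Z$ settles $w=0$.

If $c_\infty\ge c'$, the limit is almost surely finite and we are done. If $c_\infty<c'$, then by (S2) the remaining mass is at $n$.
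\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gnm}]
Given its vertex set and its number of edges, the core is uniform. If $m=O(n)$, then with high probability it is either empty or has linear order and average degree at least $c'-o(1)$, by~\cite[Theorems 1.1 and 1.3]{JL08}. So Theorem~\ref{thm:law} applies. If $m/n\to\infty$, the core has at least $m-rn$ edges, and at most $kn$ of them meet a vertex of degree $k$.
\end{proof}

\subsection{Brownian motion and Airy functions}

Put $\varphi(y)=\Ai(a_1+y)$ and $g(y)=1-e^{-y}$. The operator $\cH=-d^2/dy^2+y$ on $(0,\infty)$, with zero boundary condition, has eigenvalues $-a_j$ and eigenfunctions $\Ai(a_j+y)$. Its semigroup describes Brownian motion of variance $2$, killed at $0$ and weighted by $e^{-\text{area}}$. Let $P_K=e^{-K(\cH+a_1)}$.

The operator $P_1$ maps $L^\infty$ boundedly into $L^2$, since $P_11\le Ce^{-y}$. Comparison with the killed heat kernel gives $|P_1\psi|\le C\|\psi\|_2\,g$. So the spectral gap provides, for every bounded $\psi$, a number $\gamma(\psi)=O(\|\psi\|_\infty)$ with
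\begin{equation}\label{eq:gap}
|P_K\psi-\gamma(\psi)\varphi|\le Ce^{-\kappa K}\|\psi\|_\infty\,g\qquad(K\ge3).
\end{equation}

For a standard Brownian motion $\mathsf B$, let
\[
U(t,y)=\PP\bigl(y+\sqrt2\,\mathsf B_z+2tz+z^2>0\text{ for all }z\ge0\bigr).
\]
After rescaling, \cite[Theorem 3.1]{Gro} (see also~\cite[Theorem 3.1]{GLT}) shows that $U$ is smooth on $\mathbb R\times[0,\infty)$ and
\begin{equation}\label{eq:pde}
U_t+2tU_y+U_{yy}=0,\qquad U(t,0)=0,\qquad U_y(t,0)=\cG(t).
\end{equation}
Since $0\le U\le1$, local parabolic estimates bound its derivatives uniformly in $y$ when $t$ is bounded. Comparison with constant drift gives $U\asymp y$ when $t$ and $y$ are bounded.

\begin{lem}\label{lem:U}
Uniformly in $y>0$,
\begin{align*}
U(t,y)&\sim1-e^{-2ty}&&(t\to\infty),\\
e^{ty-t^3/3}U(t,y)&=e^{-a_1t}\bigl(\varphi(y)/\Ai'(a_1)^2+O(e^{\kappa t})g(y)\bigr)&&(t\to-\infty).
\end{align*}
\end{lem}

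\begin{proof}
For $t>0$, constant drift $2t$ gives the lower bound $1-e^{-2ty}$. Up to time $1$ the drift is at most $a=2t+2$. With constant drift $a$, zero is hit with probability $e^{-ay}$, and the conditional mean hitting time is $y/a$. So $U\le1-e^{-ay}+e^{-ay}y/a$, and the first claim follows.

For $t<0$, Girsanov's theorem gives $e^{ty-t^3/3}U(t,y)=(e^{t\cH}U(0,\cdot))(y)$. Apply~\eqref{eq:gap}. To identify the coefficient of $\varphi$, divide by $y$ and let $y\to0$. Moving the contour past the pole of $1/\Ai$ at $a_1$ gives $e^{-t^3/3}\cG(t)\sim e^{-a_1t}/\Ai'(a_1)$, which fixes the coefficient.
\end{proof}

We shall also need the kernels
\[
\cK(\tau,y)=\sum_{j\ge1}e^{a_j\tau}\frac{\Ai(a_j+y)}{\Ai'(a_j)},\qquad
\cK_0(\tau,y)=\frac{y\,e^{-y^2/(4\tau)}}{2\sqrt\pi\,\tau^{3/2}}.
\]
The series solves $\cK_\tau=-\cH\cK$. It and its derivatives decay exponentially in $y$, locally uniformly in $\tau>0$. It is the inverse Laplace transform of $\Ai(z+y)/\Ai(z)$. By~\cite[Theorem 2.1]{Gro}, it therefore equals $\cK_0\,\EE e^{-\text{area}}$, where the area is that of a three-dimensional Bessel bridge of variance $2$ from $y$ to $0$ in time $\tau$. The mean area is $O(\tau(y+\sqrt\tau))$, so
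\begin{equation}\label{eq:K}
\cK(\tau,y)=\cK_0(\tau,y)+O(\sqrt\tau),\qquad
\sum_je^{a_j\tau}\sim\frac1{2\sqrt\pi\,\tau^{3/2}}\qquad(\tau\to0).
\end{equation}

\section{The case $c\to c_k'$}\label{sec:near}

For a state $S$, put
\[
X=c'v-H,\qquad t=\frac{\rho(r-1)}{4\rho-2}\,b_v^2X,\qquad y=b_vY .
\]

\begin{prop}\label{prop:near}
Let $v\to\infty$, $X=o(v)$ and $1\le Y=o(v)$, and let $0\in\cV\subseteq[0,(1-\kappa)v]$. If $t\to\infty$, or if $t$ and $y$ are bounded, then $u(S)\sim p_{c'}U(t,y)$.
\end{prop}

This implies Theorem~\ref{thm:main}(i) and (ii). For $c\le c'-\eps$, use Theorem~\ref{thm:law}. For $c\to c'$, insert the proposition into~\eqref{eq:start2}, and note that $\EE[(2-J/k)J]\to2$. For bounded $t$ we get $2b_n\cG(t)$. For $t\to\infty$ we get $4b_nt$, and by~\eqref{eq:id} we have $4b_nt\sim4(rq_c-1)/(r-1)\sim1-\xi_c^2$.

We first show that a sufficiently large $Y$ leads to collapse.

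\begin{lem}\label{lem:escape}
Let $v\to\infty$ and $Y=o(v)$, and put $\psi=X/v$. If $v^{-1/3}\le\psi=o(1)$ and $\psi Y\to\infty$, then the core of the multigraph is empty with probability $1-o(1)$.
\end{lem}

\begin{proof}
Let $N$ be the initial value of $v$, and keep $\psi$ at its initial value. We exclude small cores as in~\cite[Lemma 5.1]{JL07}. Let $\gamma>0$ be small and $j\le\gamma N$. A set of $j$ vertices with $d$ points spans at least $3j/2$ edges with probability at most $2^d(Cj/N)^{3j/2}$. By~\eqref{eq:llt}, the joint law of $j$ heavy degrees has bounded density with respect to the independent law, so $\EE2^d\le C^j$. A nonempty core of order at most $\gamma N$ thus has probability at most $\sum_{1\le j\le\gamma N}(Cj/N)^{j/2}=o(1)$. It remains to show that $Y$ stays positive while $v\ge\gamma N$.

The variable $X^*=H-(c'-\psi/2)v$ starts at $-\psi N/2$. Its drift is
\[
\frac H{2\bar m-1}\bigl((c'-\psi/2-r)\hat q-1\bigr).
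\]
When $-\psi N\le X^*\le0$ we have $\hat q=1/r+o(1)$, and the drift is negative because $c'<2r$. Apply Azuma's inequality, with a union bound over the time at which a crossing starts. It shows that $X^*$ stays negative, except with probability $O(N)e^{-\kappa\psi^2N}=o(1)$.

While $X^*<0$ we have $r\hat q-1\ge\kappa\psi$. For $H/v\ge k+1/10$ this follows from~\eqref{eq:id} and~\eqref{eq:qhat}. Otherwise nine tenths of the heavy vertices have degree $k$, and $\hat q\ge3/4$.

Let $R=N(Y-1)/(2\bar m-1)$. It has bounded increments, and by~\eqref{eq:steps} its drift is
\[
\frac{NH(r\hat q-1)}{(2\bar m-1)(2\bar m-3)}\ge\kappa\psi .
\]
So $e^{-\kappa'\psi R}$ is a supermartingale for some $\kappa'>0$. It starts at $o(1)$, and it exceeds $1$ if $Y=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Keep $b=b_v$ at its initial value in the definitions of $t$ and $y$, and put $\delta=(r-1)b^2/2$. A subscript $0$ marks initial values. We make only $o(v)$ steps, so $u=0$ if $Y$ reaches $0$. By~\eqref{eq:id}, \eqref{eq:qhat} and~\eqref{eq:steps},
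\begin{equation}\label{eq:mom}
\begin{gathered}
\EE\Delta Y=(1+o(1))(r-1)bt+O(v^{-1/2}+Y/v),\\
\EE(\Delta Y)^2\sim r-1,\qquad \EE\Delta t\sim\delta,\qquad |\Delta t|=O(\delta).
\end{gathered}
\end{equation}

\emph{Suppose that $t\to\infty$.} Put $\eps=2bt_0\asymp X/v$. By Lemma~\ref{lem:U}, we must show that $u\sim p_{c'}g(\eps Y_0)$. By Lemma~\ref{lem:escape}, we may assume that $\eps Y_0$ is bounded. Choose $L$ with $\eps^{-2}\ll L\ll\eps v$. Stop when $Y=0$, when $\eps Y\ge K$, or after $L$ steps. Until then $\EE\Delta Y\sim(r-1)\eps/2$. Hence $g(\eps Y)$ has drift $o(\eps^2)$, and $g(2\eps Y)$ has drift at most $-\kappa_K\eps^2$.

The second estimate bounds the expected duration by $O(Y_0/\eps)$. So step $L$ is reached with probability $o(\eps Y_0)$. By the first estimate and~\eqref{eq:harm}, the means of $g(\eps Y)$ and $u$ change by $o(\eps Y_0)$. When $\eps Y\ge K$, we have $g(\eps Y)=1+o_K(1)$, and $u=p_{c'}+o_K(1)$ by Lemma~\ref{lem:escape}. Let $K\to\infty$.

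\emph{Suppose that $t$ and $y$ are bounded.} Stop when $Y=0$, when $Y>\sqrt v$, or after $\lfloor K/\delta\rfloor$ steps. By~\eqref{eq:pde}, \eqref{eq:mom} and Taylor's formula, $U(t,y)$ has drift $o(\delta)$. For a large constant $a=a(K)$, the drift of $g(ay)$ is at most $-\delta e^{-ay}$. So the expected time spent in $0<y\le1$ is $O(y_0/\delta)$, and $y$ ever exceeds $1$ with probability $O(y_0)$. The expected duration is therefore $O(y_0/\delta)$, and the means of $U$ and $u$ change by $o(y_0)$.

By Azuma's inequality, with probability $1-O(1/v)$ we stop either with $Y=0$, or with $Y\le\sqrt v$ and $t=t_0+K+o(1)$. In the latter event $u=(1+o_K(1))p_{c'}U$, by the first case. Since $U(t_0,y_0)\asymp y_0\ge b$, the result follows on letting $K\to\infty$.
\end{proof}

\section{The case $c>c_k'+\omega(n^{-1/3})$}

\subsection{Deleting one vertex at a time}

We now count simple graphs directly. Let $\beta>0$ be a parameter, put $\theta=(r-1)^2\beta$, and define
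\[
\sigma=rv+Y,\quad s(S)=\sigma-\bar m,\quad
T(S)=\sigma!\Bigl(\frac{r-1}{r!}\Bigr)^v(r-1)^{-\sigma}\beta^{-s(S)},\quad B(S)=\frac{A(S)}{T(S)}.
\]
Remove the first light vertex, and let $i$ be its degree. Suppose that its neighbours are $j$ heavy vertices that become light, $j'$ that stay heavy, and a set $R$ of $l$ light vertices. Write $[v]_j$ for the falling factorial and $S'$ for the new state. Then
\[
A(S)=\sum_{j+j'+l=i}\frac{i!\,[v]_{j+j'}}{j!\,j'!\,r!^j}\sum_{|R|=l}A(S')\prod_{u\in R}d_u .
\]
We have $\sigma'=\sigma-i-l$, $Y'=Y-i-l+rj$ and $s(S')=s(S)-l$. Therefore $T(S')/T(S)=r!^j(r-1)^{j'}\theta^l/[\sigma]_{i+l}$.

It follows that $B=QB$ when $Y\ge1$, for the following nonnegative kernel $Q$. The steps with a given $l$ have total weight
\[
Q_l=\frac{[i]_l\,r^{i-l}[v]_{i-l}\,\theta^l}{[\sigma]_{i+l}}\sum_{|R|=l}\prod_{u\in R}d_u,
\]
and within them $j$ has law $\Bin(i-l,1/r)$. The \emph{weight} of a path is the product of the weights of its steps, and its \emph{surplus} is the sum of their values of $l$. Multiplying $\theta$ by $a$ multiplies the weight by $a^{\text{surplus}}$.

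Put $\omega=\theta/\sigma$. We only use states with $\sigma$ large and $\omega$ bounded away from $1$ from below. The sum over $R$ is at most $Y^l/l!$, and it equals $Y-i$ for $l=1$. Hence
\begin{gather}
Q_0=1-\frac{iY}\sigma-\binom i2\frac{r-1}\sigma+O\Bigl(\frac{Y^2}{\sigma^2}\Bigr),\qquad
Q_1=\frac{i\omega(Y-i)}\sigma+O\Bigl(\frac{Y^2}{\sigma^2}\Bigr),\label{eq:Q01}\\
\sum_{l\ge2}Q_l=O\Bigl(\frac{Y^2}{\sigma^2}\Bigr),\qquad
\sum_lQ_l\le\Bigl(1+\frac C\sigma\Bigr)\Bigl(1-\frac{(1-\omega)Y}\sigma\Bigr).\label{eq:mass}
\end{gather}
Given $l$, the mean of $Y'-Y$ is $-2l$. For $l=0$, it is a sum of $i$ independent \emph{basic steps}. A basic step equals $r-1$ with probability $1/r$ and $-1$ otherwise, so its first three moments are $0$, $r-1$ and $(r-1)(r-2)$. Using Jensen's inequality for $l\ge1$, we get, for $0<a\le1$,
\begin{equation}\label{eq:jensen}
Q[g(aY)]\le g(aY)\sum_lQ_l-\kappa a^2Q_0e^{-aY}.
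\end{equation}

\subsection{An almost invariant function}

From now on let
\[
b=b(\sigma)=\Bigl(\frac{2(1-\omega)}{(r-1)\sigma}\Bigr)^{1/3},\qquad
\delta=\frac{(r-1)b^2}2,\qquad y=bY,\qquad \chi=\frac{\sigma b'(\sigma)}{b(\sigma)} .
\]
Note that $(1-\omega)Y/\sigma=\delta y$. Define $\Lambda(\sigma)$, up to an additive constant, by
\[
\Lambda'=a_1\delta+\frac{\chi/2-\nu_0-\nu_1\omega}\sigma,\qquad
\nu_0=\frac{(r-1)^2}2-\frac{r-2}6,\qquad \nu_1=\frac{7r-8}6 .
\]
Let $D$ be the number of light vertices of degree less than $r$, and set
\begin{gather*}
P(y)=-\frac{(r-2)a_1}6\,y+\Bigl(\frac{\chi+2\omega}{4(1-\omega)}-\frac{r-2}{12}\Bigr)y^2,\\
h=e^\Lambda\varphi(y)\bigl(1+\tfrac12bP(y)\bigr)^2,\qquad \hat g=e^\Lambda g(y),\qquad \hat d=e^\Lambda D/\sigma .
\end{gather*}
These three functions are nonnegative and vanish when $Y=0$. Also $h\le C\hat g$.

Let $\Omega$ be a set of states with $Y\ge1$ and $\sigma>\sigma_1$. For a function $\psi$ of the state, let $\cE\psi(S)$ be the weighted sum of the final values of $\psi$ over the paths from $S$, stopped on leaving $\Omega$. Then $\cE B=B$. If $Q\psi\le\psi$ on $\Omega$, then $\cE\psi\le\psi$.

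\begin{lem}\label{lem:key}
Let $\sigma_1$ be sufficiently large, let $\theta\le(2+\rho)\sigma_1/3$, and put $\ell=1+\sigma^{1/3}-\sigma_1^{1/3}$. Then on $\Omega$, with $C$ depending only on $k$,
\[
\cE[\ell^{-3/2}\hat g]+\sigma_1^{1/12}\,|\cE h-h|\le C\bigl(\hat g+\sigma_1^{1/12}\hat d\,\bigr).
\]
\end{lem}

\begin{proof}
We first prove three one-step estimates on $\Omega$:
\begin{align}
|Qh-h|&\le Ce^\Lambda\bigl(\sigma^{-4/3}+\sigma^{-1}\one_{i<r}\bigr),\label{eq:e1}\\
Q[\ell^{-3/2}\hat g]-\ell^{-3/2}\hat g&\le\ell^{-3/2}\sigma^{-2/3}\bigl(Ch-\kappa(1+y)e^\Lambda\bigr),\label{eq:e2}\\
Q\hat d-\hat d&\le e^\Lambda\bigl(Cy\sigma^{-4/3}-\sigma^{-1}\one_{i<r}\bigr).\label{eq:e3}
\end{align}

For fixed $j$ and $j'$ we have $\partial_\sigma^j\partial_Y^{j'}h=O(\sigma^{-(2j+j')/3}e^{\Lambda-y})$. By Taylor's formula, \eqref{eq:Q01} and~\eqref{eq:mass}, the quantity $(Qh-h)/i$ equals
\begin{multline*}
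-h_\sigma+\frac{r-1}2h_{YY}-\delta yh+\frac{(r-1)(r-2)}6h_{YYY}-\frac{2\omega Y}\sigma h_Y\\
-\Bigl(\frac{(r-1)(i-1)}2+i\omega\Bigr)\frac h\sigma+O(e^\Lambda\sigma^{-4/3}),
\end{multline*}
uniformly in $Y$. The terms of order $\sigma^{-2/3}$ cancel, because $\varphi''=(y+a_1)\varphi$. For $i=r$, the coefficient of $e^\Lambda/\sigma$ is
\begin{multline*}
(1-\omega)\Bigl(P''\varphi+2P'\varphi'+\frac{r-2}3\bigl(\varphi+(y+a_1)\varphi'\bigr)\Bigr)-(\chi+2\omega)y\varphi'\\
-\Bigl(\frac\chi2-\nu_0-\nu_1\omega+\frac{(r-1)^2}2+r\omega\Bigr)\varphi .
\end{multline*}
The coefficients of $\varphi'$ and $y\varphi'$ vanish by the choice of $P$. That of $\varphi$ vanishes by the choice of $\nu_0$ and $\nu_1$. This proves~\eqref{eq:e1}.

In one step, $\ell^{-3/2}e^\Lambda$ changes by a factor $1+O(\sigma^{-2/3})$, and $b$ changes by a factor $1+O(1/\sigma)$. So by~\eqref{eq:mass} and~\eqref{eq:jensen}, the left side of~\eqref{eq:e2} is at most
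\[
\ell^{-3/2}\sigma^{-2/3}e^\Lambda\bigl((C-\kappa y)g(y)-\kappa\one_{y\le1}\bigr).
\]
The last factor is at most $-\kappa'(1+y)$ for small $y$ and for large $y$. In between, $e^{-\Lambda}h$ is bounded below. This proves~\eqref{eq:e2}.

Finally, \eqref{eq:e3} follows from $D'\le D-\one_{i<r}+l$, together with $\sum lQ_l=O(Y/\sigma)$ and $D\le Y$.

Now let
\[
\Psi=\ell^{-3/2}\hat g+C_1(2-\ell^{-1/2})h+\sigma_1^{1/12}\hat d .
\]
All three terms are nonnegative, since $\ell\ge1/2$ on every state reached. Each step lowers $2-\ell^{-1/2}$ by at least $\kappa\ell^{-3/2}\sigma^{-2/3}$. For large $C_1$, this gain cancels the term $Ch$ in~\eqref{eq:e2}. Since $\ell\le\sigma^{1/3}$, we also have $\sigma^{-4/3}\le\sigma_1^{-1/6}\ell^{-3/2}\sigma^{-2/3}$. So for large $\sigma_1$ the other positive terms are absorbed, and
\[
Q\Psi-\Psi\le-\kappa e^\Lambda\bigl(\ell^{-3/2}\sigma^{-2/3}+\sigma_1^{1/12}\sigma^{-1}\one_{i<r}\bigr)
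\le-\kappa'\sigma_1^{1/12}|Qh-h| .
\]
Hence both functions $\psi=\Psi\pm\kappa'\sigma_1^{1/12}h$ satisfy $Q\psi\le\psi$. It follows that $\cE\Psi+\kappa'\sigma_1^{1/12}|\cE h-h|\le\Psi$, which implies the lemma.
\end{proof}

\subsection{The two ends of a path}\label{sec:ends}

Let $x\in(0,1)$, with $c$ and $c_x$ bounded and at least $c'-\eta$. Choose
\[
v_0=xn,\qquad \sigma_0=rv_0,\qquad \beta=\frac{c_xv_0}{\lambda_{c_x}^2},\qquad
\Lambda(\sigma_0)=0,\qquad \tau=\tau(\sigma)=\int_{\sigma_0}^\sigma\delta .
\]
Then $\theta=\rho_x\sigma_0$ and $\tau(rn)=\tau_x$. With $\tilde c=2r-2s/v$, put
\[
\Theta(v)=\frac{p_{\tilde c}\,(e\beta/v)^s\,e^{v\cL(\tilde c)}}{\pi v\sqrt{2rV_{\tilde c}}}.
\]

\begin{lem}\label{lem:start}
Let $\cV\subseteq[0,n-2]$. Suppose that $B(S_j)\sim\Xi\,\Theta(v_0)e^{\Lambda-a_1\tau}y$ for $1\le j\le k$, where $\Xi$ does not depend on $j$. Then $\PP(n-W\in\cV)\sim\Xi\,b(\sigma_0)F_x$.
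\end{lem}

\begin{proof}
Let $S^*$ be the state with $v=n$, $Y=0$ and $\bar m=m$. Stirling's formula and~\eqref{eq:llt} give $Z\sim\Theta(n)T(S^*)$. The state $S_j$ has $\sigma=rn-r$, $Y=rj$ and $s(S_j)=s+1$. So
\[
T(S_j)/T(S^*)\sim(rn)^{-r}\bigl(r!/(r-1)\bigr)^{j+1}(r-1)^{r+2}/\theta .
\]
Also $\sum_j\binom kj\,j(k-j/2)(r-1)^{-j}=k(r/(r-1))^k$. So~\eqref{eq:start} is asymptotic to
\[
\frac{(rn)^2}{\theta m}\cdot\frac{\Theta(v_0)}{\Theta(n)}\cdot e^{\Lambda(rn)-a_1\tau_x}b(rn)\cdot\Xi .
\]
The first three factors equal, respectively,
\[
\frac{2r}{\rho_xxc},\qquad
\frac{p_{c_x}}{xp_c}\sqrt{\frac{V_c}{V_{c_x}}}\,e^{-nI_x},\qquad
b(\sigma_0)\sqrt{\frac{x(1-\rho_xx)}{1-\rho_x}}\;x^{\nu_0}e^{-\nu_1\rho_x(1-x)} .
\]
Their product is $b(\sigma_0)F_x$.
\end{proof}

Call a state \emph{good} if $|s(S)-s|\le v_0^{2/5}$.

\begin{lem}\label{lem:end}
Suppose that $v_0\to\infty$.
\begin{itemize}
\item[(i)] If $v=v_0$ and $Y=0$, then $M/T=O(\Theta(v_0))$. If $S$ is also good, then $p_{c_x}M/T\sim\Theta(v_0)$.
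\item[(ii)] Let $x=\alpha$. Let $S$ be good, with $v-v_0=O(v_0^{2/3})$ and $Y=O(v_0^{1/3})$. Then the parameter $t$ of Section~\ref{sec:near} is $-r\delta(\sigma_0)(v-v_0)+o(1)$, and $p_{c'}M/T\sim\Theta(v_0)e^{ty-t^3/3}$.
\item[(iii)] Let $x=\alpha$ and $v=v_0+K/(r\delta(\sigma_0))+O(1)$, with $K\ge1$ fixed. Then $M/T\le C_K\Theta(v_0)\exp(-\kappa Yv_0^{-1/3})$ for all $Y$ and $\bar m$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $H\ge kv$. Then $z=(2\bar m/\beta)^{1/2}$ is bounded away from $0$. Stirling's formula gives
\[
\frac MT\sim\frac{\PP(\Sigma_v(z)=H)}{\sqrt{\pi\sigma}}\,e^\Phi,\qquad
\Phi=v\log\frac{r!f(z)}{r-1}+Y\log z-\frac{\beta z^2}2+\sigma\log\frac{e(r-1)\beta}\sigma .
\]
In all three parts, the factor in front of $e^\Phi$ is $O(1/v_0)$. Let $c(z)$ and $V(z)$ be the mean and variance of the truncated Poisson law with parameter $z$. Since $z^2(\log f)''=V(z)-c(z)<0$, the function $\Phi$ is concave in $z$. It is maximal where $\beta z^2=vc(z)+Y$.

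(i) The maximum is at $z=\lambda_{c_x}$, where $e^\Phi=(e\beta/v_0)^se^{v_0\cL(c_x)}$. A good state has $z=\lambda_{c_x}+o(v^{-1/2})$ and $H=vc(z)+o(\sqrt v)$. Now use~\eqref{eq:llt}.

(ii) Write $v=v_0(1+\eps)$ and $z=\mu e^\zeta$. Since $2s=(2r-c')v_0$,
\[
X=2s(S)-(2r-c')v-Y=-(2r-c')\eps v_0+o(\sqrt v).
\]
This gives the formula for $t$. From $\bar m=\sigma-s(S)$ we get $\zeta=\rho\eps+o(v^{-1/2})$. As $\rho V_{c'}=2r-c'$, it follows that $H=vc(z)+o(\sqrt v)$. By~\eqref{eq:crit},
\[
\Phi=v\log\frac{f(\mu e^\zeta)}{f(\mu)}+Y\zeta-\frac{c'v_0}2e^{2\zeta}+\sigma-\sigma\log\frac\sigma{\sigma_0}.
\]
By~\eqref{eq:id}, the first three derivatives of $\log f(\mu e^\zeta)$ at $0$ are
\[
\frac r\rho,\qquad\frac{r(2\rho-1)}{\rho^2},\qquad\frac{r(r-1)(1-\rho)^2-2r(2\rho-1)(1-\rho)}{\rho^3}.
\]
Expanding to third order gives
\begin{align*}
\Phi&=s-\frac{\sigma_0}2\Bigl(\frac\zeta\rho-\eps\Bigr)^2-(1-\rho)\eps Y+\frac{(r-1)(1-\rho)^2}6\sigma_0\eps^3+o(1)\\
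&=s+ty-t^3/3+o(1).
\end{align*}
The claim follows from~\eqref{eq:llt}, since here $\Theta(v_0)=p_{c'}e^s/(\pi v_0\sqrt{2rV_{c'}})$.

(iii) Let $\Phi^*(Y)=\max_z\Phi$, attained at $z(Y)$. Its derivative is $\log(z(Y)\sigma_0/(\mu\sigma))$. Along the curve of maximisers,
\[
\frac{dY}{d\log z}=2Y+v\bigl(2c(z)-V(z)\bigr)\ge\sigma .
\]
So $z(Y)/\sigma$ decreases, and $\Phi^*$ is concave. At $Y=0$ the maximiser has $\zeta=\rho\eps+O(\eps^2)$. Hence $\Phi^*(0)=s+O_K(1)$, by the expansion in (ii). The derivative at $0$ is $-(1-\rho+o(1))\eps\le-\kappa v_0^{-1/3}$.
\end{proof}

To discard the states that are not good, we replace $\theta$ by $\theta(1+v_0^{-1/3})$ in $Q$. We call this \emph{tilting}. It changes $b$ by a factor $1+O(v_0^{2/3}/\sigma)$. So it changes $\Lambda$ and $\tau$ by $O(1)$, and it changes $\tau$ by a factor $1+o(1)$. On the other hand, a path from $S_j$ to a state that is not good has surplus at least $v_0^{2/5}$. Tilting multiplies its weight by at least $\exp(v_0^{1/15}/2)$.

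\subsection{Proof of Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:local}(ii)}

Take $x=\alpha$, so that $v_0\asymp s\to\infty$. Let $0\in\cV\subseteq[0,(1-\kappa)v_0]$. Fix a large $K$, and put
\[
v_1=v_0+\frac K{r\delta(\sigma_0)},\qquad\sigma_1=rv_1,\qquad\Omega=\{Y\ge1,\ v>v_1\}.
\]
Since $n^{1/3}(c-c')\to\infty$, the states $S_1,\dots,S_k$ lie in $\Omega$. A path leaves $\Omega$ either with $Y=0$, where $B=h=0$, or with $v=v_1+O(1)$. We claim that, uniformly over good exit states,
\begin{equation}\label{eq:match}
\Bigl|\frac B{\Theta(v_0)}-\frac h{\Ai'(a_1)^2}\Bigr|\le\bigl(Ce^{-\kappa K}+o(1)\bigr)\ell^{-3/2}\hat g .
\end{equation}

Suppose first that $y$ is bounded. Then $t\to-K$, $\ell\to1$, $\Lambda\to a_1K$ and $b\sim b_v$. Since $B=uM/T$, Proposition~\ref{prop:near} and Lemma~\ref{lem:end}(ii) give $B\sim\Theta(v_0)e^{ty-t^3/3}U(t,y)$. So~\eqref{eq:match} follows from Lemma~\ref{lem:U}.

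On all exit states with $Y\ge1$ we have
\[
\ell\le1+y,\qquad y\le CYv_0^{-1/3},\qquad e^{-\Lambda}\le C_K\exp(CYv_0^{-2/3}).
\]
If $y\to\infty$, then both terms on the left of~\eqref{eq:match} are $o(\ell^{-3/2}\hat g)$. This uses $u\le1$, Lemma~\ref{lem:end}(iii) and the decay of $\varphi$. The claim is proved.

The same bounds show that, on every exit state, both terms are at most $C_Kv_0^{1/3}\ell^{-3/2}\hat g$. Apply Lemma~\ref{lem:key} to the tilted kernel. The exit states that are not good then contribute at most $C_Kv_0^{1/3}\exp(-v_0^{1/15}/2)\,\hat g(S_j)=o(\hat g(S_j))$.

Now apply $\cE$ to~\eqref{eq:match} and use Lemma~\ref{lem:key}. At $S_j$ we have $\hat d=0$ and $h\sim\Ai'(a_1)e^\Lambda y\asymp\hat g$. Letting $K\to\infty$, we obtain
\[
B(S_j)\sim\Theta(v_0)\,e^\Lambda y/\Ai'(a_1).
\]
By Lemma~\ref{lem:start}, $\PP(n-W\in\cV)$ satisfies the formula in Theorem~\ref{thm:main}(iii). The choice $\cV=\{0\}$ proves that part.

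The answer does not depend on $\cV$, here or in Section~\ref{sec:near}. The condition $c_{v/n}<c'-\eta$ says that $v<(1-\kappa)\alpha n$ for a certain constant $\kappa>0$. Comparing the set of these $v$, together with $0$, with the set $\{0\}$ proves Theorem~\ref{thm:local}(ii).\qed

\section{The case $W<n$}

Here we prove Theorem~\ref{thm:local}(i). Use the notation of Section~\ref{sec:ends} with $v_0=n-w$. Let $N(S)$ be the total weight of the paths from $S$ that end with $Y=0$ and $v=v_0$. Write $\delta_0=\delta(\sigma_0)$.

\begin{lem}\label{lem:N}
For $1\le j\le k$, and for the original as well as the tilted kernel,
\[
N(S_j)\sim r\delta_0\,e^{\Lambda-a_1\tau}\,y\sum_{i\ge1}e^{a_i\tau}.
\]
\end{lem}

The theorem follows. Take $\cV=\{v_0\}$. Tilting changes the right side by a bounded factor. So the paths that do not end in a good state have weight $o(N(S_j))$. By Lemma~\ref{lem:end}(i), $B(S_j)\sim\Theta(v_0)N(S_j)$. Apply Lemma~\ref{lem:start}, noting that $r\delta_0b(\sigma_0)=(1-\rho_x)/v_0$.

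\begin{proof}[Proof of Lemma~\ref{lem:N}]
We first show that, for $j=O(\sigma^{2/3})$,
\begin{equation}\label{eq:alive}
\text{the paths of $j$ steps within $\{Y\ge1,\ \sigma\ge\sigma_0\}$ have weight }O\bigl(g(Y/\sqrt j)\bigr).
\end{equation}
Let $\psi=g(Y/\sqrt j)$. By~\eqref{eq:jensen}, $Q\psi\le(1+C/\sigma)\psi-\kappa j^{-1}\one_{Y\le\sqrt j}$. So at each of the first $j$ times, the weight on $\{Y>\sqrt j\}$ is $O(\psi(S))$. The weights on $\{1\le Y\le\sqrt j\}$ at these times sum to $O(j\psi(S))$. By~\eqref{eq:mass}, the surviving weight can grow only by a bounded factor. This proves~\eqref{eq:alive}.

\emph{Small $\tau$.} Put $L=\sigma-\sigma_0$. Let $N_0(S)$ be the probability that a walk of basic steps from $Y$ first hits $0$ at time $L$. Then $N_0=N$ if $Y=0$ or $v<v_0$. Otherwise the hitting time theorem gives
\[
N_0=\frac YL\,\PP\bigl(\Bin(L,1/r)=v-v_0\bigr)\le CYL^{-3/2}e^{-\kappa Y^2/L}.
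\]
The function $N_0$ is unchanged by averaging over $i$ basic steps, since $Y\ge i$. So by~\eqref{eq:Q01} and~\eqref{eq:mass}, $|QN_0-N_0|\le C/(\sigma\sqrt L)$. Each step lowers $L$ by between $1$ and $2r$. For $L=O(\sigma^{2/3})$, summing these errors with~\eqref{eq:alive} gives
\begin{equation}\label{eq:NN}
|N-N_0|\le\frac C\sigma\sum_{j=1}^L\frac{g(Y/\sqrt j)}{\sqrt{L+1-j}}\le\frac{C\min(Y,\sqrt L)}\sigma .
\end{equation}
By Stirling's formula, $N_0\sim r\delta_0\cK_0(\tau,y)$ when $L\to\infty$, $\tau$ is bounded and $Y=O(\sqrt L)$. Together with~\eqref{eq:K}, this proves the lemma when $\tau\to0$.

\emph{Bounded $\tau$.} Let $\tau$ lie in a compact subset of $(0,\infty)$. Stop a path when $Y=0$ or $\tau\le\eps$, where $\eps$ is small and fixed. In the first event $N=\cK=0$. In the second, \eqref{eq:NN} and~\eqref{eq:K} give $N/(r\delta_0)=\cK+O(\sqrt\eps)+o(1)$, uniformly in $Y$. Before stopping, the Taylor expansion used for~\eqref{eq:e1} gives
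\[
Q\cK-\cK=-i\delta(\cK_\tau+\cH\cK)+O_\eps(1/\sigma)=O_\eps(1/\sigma).
\]
By~\eqref{eq:alive}, these errors sum to $O_\eps(\sigma^{-1/3}g(y))$, and the surviving weight is $O(g(y))$. Letting $\eps\to0$, we get, uniformly in $Y$,
\begin{equation}\label{eq:NK}
N=r\delta_0\bigl(\cK(\tau,y)+o(g(y))\bigr).
\end{equation}
Since $\cK_y(\tau,0)=\sum_ie^{a_i\tau}$, the lemma holds in this case.

\emph{Large $\tau$.} Choose $\sigma_1$ with $\tau(\sigma_1)=K$, and let $\Omega=\{Y\ge1,\ \sigma>\sigma_1\}$. By~\eqref{eq:NK} and the series for $\cK$, the exit states satisfy $N/(r\delta_0)=h/\Ai'(a_1)+o_K(1)\hat g$. Apply Lemma~\ref{lem:key} and let $K\to\infty$. This gives $N(S_j)\sim r\delta_0e^\Lambda y$ when $\tau\to\infty$, as required.
\end{proof}

\section{The case $m=(k-1)n-O(1)$}

It remains to prove Theorem~\ref{thm:main}(iv). A graph on $N\ge r$ vertices with empty $k$-core has at most $rN-\binom k2$ edges, and this bound is attained. So $W=n$ requires $s+1\ge\binom k2$.

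Fix such an $s$, and take $\cV=\{0\}$ and $x=\alpha$. Then $v_0$, $\theta$ and $\Theta(v_0)$ are constants. By Lemma~\ref{lem:start}, it suffices to find a constant $\gamma>0$ with $B(S_j)\sim\gamma h(S_j)$.

Call a state \emph{plain of level $N$} if $D=0$, $s(S)=s+1$ and $\sigma=rN$. The states $S_j$ are plain, and a path of surplus $0$ from a plain state stays plain.

\medskip\noindent\emph{Reduction to plain paths.}
Apply Lemma~\ref{lem:key} with $\Omega=\{Y\ge1,\ \sigma>\sigma_1\}$ and $\sigma_1$ a large constant. Up to relabelling, only finitely many exit states have $B\ne0$, and they all have $Y\ge1$. Hence $B\le C(\hat g+\hat d)\le Ce^\Lambda$ on $\Omega$.

Now take $\sigma_1=rN_1\to\infty$, and let $\cE^0$ be the part of $\cE$ coming from paths of surplus $0$. Replace $\theta$ by $\sigma_1^{2/3}$. This changes $\Lambda-\Lambda(\sigma_1)$ by $O(1)$, and multiplies the weight of each path of positive surplus by at least $\kappa\sigma_1^{2/3}$. On exit states, $B$ and $h$ are $O(\sigma_1^{1/3}\hat g)$. So Lemma~\ref{lem:key}, applied to both kernels, gives
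\begin{equation}\label{eq:plain}
B=\cE^0B+o(\hat g),\qquad h=\cE^0h+o(\hat g),\qquad\cE^0\hat g=O(\hat g).
\end{equation}
These hold as $N_1\to\infty$, uniformly over plain states of level greater than $N_1$.

\medskip\noindent\emph{The shape of $B$.}
Let $\psi_N$ be $e^{-\Lambda}B$ on the plain states of level $N$, viewed as a step function of $y$ and extended by zero. These functions are uniformly bounded. Fix $K$ and put $N_1=N-\lfloor K/(r\delta(rN))\rfloor$. We claim that
\begin{equation}\label{eq:semi}
\|\psi_N-P_K\psi_{N_1}\|_\infty\to0 .
\end{equation}
On a plain path, $Y/r$ is an aperiodic walk with steps $\Bin(r,1/r)-1$, killed at $0$. In each step $y$ has variance $(2+o(1))r\delta$. For bounded $y$, the step carries the factor $Q_0e^{\Delta\Lambda}=1-r\delta(y+a_1)+o(\delta)$.

If $y\to0$, both terms in~\eqref{eq:semi} tend to $0$ because of the killing. If $y\to\infty$, they do so because $Q_0\le1-Y/\sigma$. Suppose that $y$ has a positive finite limit. Dropping the killing and the factors during the last $\eps$ units of rescaled time changes both terms by an amount whose $\limsup$ tends to $0$ with $\eps$. By the local limit theorem, those last steps replace $\psi_{N_1}$ by its Gaussian convolution, up to a uniform $o(1)$. These convolutions are uniformly bounded and uniformly Lipschitz. So Donsker's theorem, applied to the earlier steps, proves~\eqref{eq:semi}.

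By~\eqref{eq:gap} and~\eqref{eq:semi} with $K\to\infty$, there are bounded numbers $\gamma_N$ with $B-\gamma_Nh=o(e^\Lambda)$, uniformly on level $N$. Now use~\eqref{eq:plain} with the above $N_1$ and $K=1$. The walk survives to level $N_1$ with probability $O(g(y))$. So, after renaming the constants,
\begin{equation}\label{eq:shape}
B-\gamma_Nh=o(\hat g)\qquad\text{uniformly on level }N.
\end{equation}
By~\eqref{eq:plain} with $N_1=N$, the same estimate holds uniformly on all higher levels. When $Y=r$ we have $h\asymp\hat g$, so $(\gamma_N)$ is a Cauchy sequence. Let $\gamma$ be its limit. Then $B(S_j)=(\gamma+o(1))h(S_j)$.

\medskip\noindent\emph{Positivity.}
We show that $B>0$ on every plain state with $Y\ge1$ and $v$ larger than some constant. Start from a fixed graph with empty core, $N_0$ vertices and $rN_0-s-1$ edges. Append vertices one at a time, joining each to its predecessor and to $r-1$ other earlier vertices. Do this so that every original vertex receives at least $k$ new edges. The core stays empty, and only the last vertex has degree less than $k$. Further light vertices can each be joined to any $r$ heavy ones.

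The plain states of level $N_1$ with bounded $v$ have $y\to\infty$, so $h=o(\hat g)$ on them. Hence $h\le C_{N_1}B+o(\hat g)$ on level $N_1$, where the $o(\cdot)$ refers to $N_1\to\infty$. By~\eqref{eq:plain}, the same holds on all higher levels. Fixing a large $N_1$ and taking $Y=r$ gives $\gamma>0$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
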